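\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title{A line-of-sight proof of the Pfaffian formula\\ for boundary monomer-dimer partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giuliani, Jauslin and Lieb showed that the monomer-dimer partition function of a planar graph is a Pfaffian when the monomers are confined to the boundary. We give a short direct proof, with explicit signs. The graph is drawn with straight edges and viewed from a point that sees every boundary vertex. The vertices are labeled in angular order, and an edge receives one minus sign for each vertex it hides. The formula follows by expanding the Pfaffian and comparing the dimers two at a time. Neither Kasteleyn's theorem nor Lieb's identity for Pfaffians is assumed.
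\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A {\it monomer-dimer covering} of a graph is a set of pairwise disjoint edges, the {\it dimers}, together with the vertices they leave uncovered, the {\it monomers}. On a planar graph, the coverings with no monomers are counted by a Pfaffian \cite{TF61,Ka63}, whereas counting all coverings is $\#P$-complete \cite{Je87}. Giuliani, Jauslin and Lieb \cite{GJL16} proved that a single Pfaffian still suffices if monomers are allowed on the boundary of the graph and nowhere else. The purpose of this note is to prove their theorem in a simpler way.

Their proof combines Kasteleyn's theorem with an identity of Lieb \cite{Li68} that collects the sub-Pfaffians of a matrix into one Pfaffian. The difficulty is to make all the relevant sub-Pfaffians carry the same sign. They achieve this by modifying the graph until it is bounded by an even circuit, attaching a second circuit, and following a permutation through a map between coverings. Their appendix~E describes a reduction to pure dimers on the enlarged graph, which Pham \cite{Ph17} extended to surfaces. The signs produced by deleting boundary vertices had also been studied by Cai and Gorenstein \cite{CG14}. Aizenman, La\'inz Valc\'azar and Warzel \cite{ALW17} later obtained the Wick rule for boundary monomers by a switching argument. To recover the matrix of \cite{GJL16} from that rule, one must still construct the orientation and fix the signs of the two-point functions.

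The closest earlier work, and the shortest route to the theorem that we know of, is due to Speyer. Theorem~5 of \cite{Sp16} provides consistent signs for the sub-Pfaffians, after which Lieb's identity gives the formula. Speyer starts from a straight-line drawing in a convex region, with the boundary vertices on its border. He connects it to a drawing with all vertices on a circle, by a path in the space of drawings that avoids the degeneracies of codimension two. The sign of an edge is changed whenever a vertex passes through it. A version based on local moves is sketched in \cite{Fu17}.

In the present note the signs are read off a single, fixed drawing. This removes the deformation and its genericity argument, as well as the need to prescribe where the boundary vertices are drawn. What remains of the geometry is the observation that, of two disjoint segments, one lies in front of the other. The monomers are handled in the same parity count as the dimers. The only result we quote is F\'ary's theorem on straight-line drawings, which Speyer also uses, and appendix~\ref{appcurved} shows how to do without it.
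\bigskip

\noindent{\bf Remarks}:
\begin{itemize}
\item The idea of controlling the signs of a Pfaffian by crossings in a drawing is not ours: besides \cite{Sp16}, see Tesler \cite{Te00} and Norine \cite{No08}. Our rule can be thought of as the result of one particular motion of Speyer's kind, in which every vertex slides toward the observer. We have not seen it stated before.
\item Lemma~\ref{lemmahide} is an elementary instance of the parity relations behind the Hanani--Tutte theorem \cite{Tu70}. Arguments that ask which of two monotone edges lies above the other are familiar in that subject, see \cite{PT04}. Our lines of sight are akin to the disorder lines of \cite{ALW17}.
\item The two facts on Pfaffians in section~\ref{secpairings} are classical, see \cite[section~2]{St90}. We include their proofs.
\end{itemize}

We now state the theorem. Let $g$ be a finite graph embedded in the plane, without loops or multiple edges, and with an even number $N$ of vertices. It need not be connected. A {\bf boundary vertex} is a vertex incident with the unbounded face, and the other vertices are {\bf interior}. Each edge $e$ has a complex weight $d_e$, and each boundary vertex $v$ has a complex weight $\ell_v$. As in \cite{GJL16}, $\ell_v:=0$ for interior vertices. Given a set $D$ of disjoint edges, we denote the set of uncovered vertices by $M(D)$. The {\bf boundary monomer-dimer partition function} is
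\begin{equation}
\Xi_\partial(\bm\ell,\mathbf d):=\sum_Dw(D),\qquad w(D):=\prod_{e\in D}d_e\prod_{v\in M(D)}\ell_v,
\end{equation}
where $D$ ranges over the sets of disjoint edges for which $M(D)$ consists of boundary vertices. Once the vertices have been labeled $1,\dots,N$, we identify them with their labels.

\begin{theorem}[Giuliani, Jauslin, Lieb]\label{theomain}
There are a labeling of the vertices of $g$ and a direction of its edges, independent of the weights, with the following property. Let
\begin{equation}
a_{i,j}:=\begin{cases}
+d_{\{i,j\}}&\text{if there is an edge directed from $i$ to $j$,}\\
-d_{\{i,j\}}&\text{if there is an edge directed from $j$ to $i$,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and let $A$ be the antisymmetric $N\times N$ matrix with entries
\begin{equation}
A_{i,j}:=a_{i,j}-(-1)^{i+j}\ell_i\ell_j\qquad(i<j).
\end{equation}
Then
\begin{equation}
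\boxed{\ \Xi_\partial(\bm\ell,\mathbf d)=\pf(A).\ }
\label{eqmain}\end{equation}
\end{theorem}

The proof also yields the following statement, from which the Wick rule is deduced in \cite{GJL16}. Its case $\mathcal I=\emptyset$ is Kasteleyn's theorem.

\begin{corollary}\label{corrsub}
Direct and label $g$ as in section~\ref{secdirect}, and let $\mathcal I$ be a set of boundary vertices of even cardinality. Deleting the rows and columns in $\mathcal I$ from $a$ gives a matrix whose Pfaffian is the pure dimer partition function of $g-\mathcal I$.
\end{corollary}

The note is organized as follows.
\begin{itemize}
\item Section~\ref{secprelim} recalls the standard facts that we need.
\item Section~\ref{secproof} proves theorem~\ref{theomain} and corollary~\ref{corrsub}.
\item Appendix~\ref{appexample} contains an example, and appendix~\ref{appcurved} a variant with curved lines of sight. The proof depends on neither.
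\end{itemize}

\section{Preliminaries}\label{secprelim}

Throughout, $\equiv$ denotes congruence modulo 2.

\subsection{Pfaffians and pairings}\label{secpairings}

Given two disjoint pairs of integers $p$ and $q$, let $b(p,q)\in\{0,1,2\}$ be the number of elements of $q$ that lie between the two elements of $p$. The pairs {\bf interlace} if $b(p,q)$ is odd. This relation is symmetric in $p$ and $q$. For a set $P$ of disjoint pairs, $\cro(P)$ is the number of subsets $\{p,q\}\subset P$ such that $p$ and $q$ interlace. A {\bf pairing} of a set is a partition of it into pairs.

The Pfaffian is a sum over the pairings $Q$ of $\{1,\dots,N\}$:
\begin{equation}
\pf(A)=\sum_Q(-1)^{\cro(Q)}\prod_{\{i<j\}\in Q}A_{i,j}.
\label{eqpf}\end{equation}
Indeed, in the usual definition, the sign of $Q$ is that of the permutation $(i_1,j_1,i_2,j_2,\dots)$ that lists its pairs with $i_r<j_r$ and $i_1<i_2<\cdots$. In this list, a pair $p$ and a later pair $q$ produce $b(p,q)$ inversions.

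\begin{lemma}\label{lemmasum}
For every set of integers $m_1<\dots<m_{2k}$, the sum of $(-1)^{\cro(P)}$ over its pairings $P$ equals $1$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k\ge1$, if $m_1$ is paired with $m_j$, then the number of pairs that interlace with $\{m_1,m_j\}$ has the parity of $j-2$. By induction, the sum is $\sum_{j=2}^{2k}(-1)^j=1$.
\end{proof}

\subsection{Straight-line drawings}

\begin{theorem}[F\'ary \cite{Fa48}, Wagner \cite{Wa36}]\label{theofary}
Every finite planar graph without loops or multiple edges has an embedding in the plane in which all edges are straight segments.
\end{theorem}

Such a drawing remains an embedding if its vertices are moved slightly, so we may assume that no three vertices are collinear.

\section{Proof of the main result}\label{secproof}

\subsection{Directing and labeling the graph}\label{secdirect}

Place a new vertex $o$ in the unbounded face of $g$ and join it, within that face, to every boundary vertex. The resulting graph $g^+$ is planar. Redraw $g^+$ with straight edges and no three vertices collinear. The words ``boundary'' and ``interior'' keep their original meaning.

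We say that an edge $e$ of $g$ {\bf hides} a vertex $v$ of $g$ if $v$ is not an endpoint of $e$ and the segment $[o,v]$ meets $e$. If $v$ is a boundary vertex, then $[o,v]$ is an edge of $g^+$. Therefore {\it no edge hides a boundary vertex}. Let $h(e)$ be the number of vertices hidden by $e$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf The rule.} Label the vertices of $g$ by $1,\dots,N$ in the order in which a ray turning counterclockwise around $o$ meets them. Direct an edge $e$ from its smaller to its larger label if $h(e)$ is even, and the other way if $h(e)$ is odd.
\end{minipage}}
\end{center}

\noindent With this choice, and with $d_{\{i,j\}}$ and $h(\{i,j\})$ set to $0$ when $\{i,j\}$ is not an edge,
\begin{equation}
A_{i,j}=(-1)^{h(\{i,j\})}d_{\{i,j\}}+(-1)^{j-i-1}\ell_i\ell_j\qquad(i<j).
\label{eqA}\end{equation}

\subsection{Two dimers}

Let $h(e,f)$ be the number of endpoints of $f$ hidden by $e$.

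\begin{lemma}\label{lemmahide}
Two disjoint edges $e,f$ of $g$ interlace if and only if $h(e,f)+h(f,e)$ is odd.
\end{lemma}

\begin{proof}
The rays from $o$ that meet $e$ fill an angle $W_e$ smaller than $\pi$, and likewise for $f$. Hence the rays that meet both edges form an interval, possibly empty. Since $e$ and $f$ do not intersect, continuity shows that all these rays meet the same edge first, say $e$.

Then $f$ hides no endpoint of $e$, while $e$ hides exactly those endpoints of $f$ that lie in $W_e$. If $e=\{i<j\}$, the vertices in $W_e$ other than $i$ and $j$ are either those with labels between $i$ and $j$, or those with labels outside $[i,j]$. Thus $h(e,f)+h(f,e)$ equals $b(e,f)$ or $2-b(e,f)$.
\end{proof}

\subsection{Expanding the Pfaffian}

\begin{proof}[Proof of theorem~\ref{theomain}]
Insert (\ref{eqA}) into (\ref{eqpf}) and multiply out. Each pair of $Q$ contributes either its $d$-term or its $\ell\ell$-term. The pairs of the first kind form a set $D$ of disjoint edges, and those of the second kind form a pairing $P$ of $M(D)$. Hence
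\begin{equation}
\pf(A)=\sum_Dw(D)\sum_P(-1)^{s(D,P)},
\label{eqexpand}\end{equation}
where
\begin{equation}
s(D,P):=\cro(D\cup P)+\sum_{e\in D}h(e)+\sum_{\{i<j\}\in P}(j-i-1).
\label{eqs}\end{equation}
Since $\ell$ vanishes on interior vertices, we may restrict the sum to those $D$ for which $M(D)$ consists of boundary vertices. Let $x$ be the number of couples $(p,e)\in P\times D$ that interlace. The first term of (\ref{eqs}) is
\begin{equation}
\cro(D\cup P)=\cro(D)+\cro(P)+x.
\label{eqfirst}\end{equation}
No monomer is hidden, so every vertex hidden by a dimer is an endpoint of another dimer. By lemma~\ref{lemmahide}, the second term is
\begin{equation}
\sum_{e\in D}h(e)=\sum_{\{e,f\}\subset D}\big(h(e,f)+h(f,e)\big)\equiv\cro(D).
\label{eqsecond}\end{equation}
Finally, $j-i-1$ counts the labels between $i$ and $j$, each of which belongs to exactly one other pair of $D\cup P$. So the third term is
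\begin{equation}
\sum_{p\in P}\ \sum_{q\in(D\cup P)\setminus\{p\}}b(p,q)\equiv x+2\cro(P).
\label{eqthird}\end{equation}
Adding the three terms gives $s(D,P)\equiv\cro(P)$. Since $N$ is even, so is $|M(D)|$, and by lemma~\ref{lemmasum} the inner sum in (\ref{eqexpand}) equals $1$. This proves (\ref{eqmain}).
\end{proof}

\begin{proof}[Proof of corollary~\ref{corrsub}]
Interlacing depends only on the relative order of the labels. By (\ref{eqpf}), the Pfaffian in question is therefore the sum of $(-1)^{\cro(D)}\prod_{e\in D}(-1)^{h(e)}d_e$ over all $D$ with $M(D)=\mathcal I$. By (\ref{eqsecond}), every sign is $+$.
\end{proof}

\noindent{\bf Remark}: The restriction to boundary monomers was used only in (\ref{eqsecond}). If interior vertices are also given monomer weights, the right side of (\ref{eqsecond}) becomes $\cro(D)+H(D)$, where $H(D)$ counts the couples $(e,v)\in D\times M(D)$ such that $e$ hides $v$. The same computation then gives
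\begin{equation}
\pf(A)=\sum_D(-1)^{H(D)}w(D),
\label{eqsigned}\end{equation}
with the sum over {\it all} monomer-dimer coverings. This identifies the coverings that the Pfaffian counts with the wrong sign when there are monomers in the bulk.

\appendix

\section{An example}\label{appexample}

Let $g$ be the complete graph on four vertices, with boundary vertices $1,3,4$, drawn as in figure~\ref{figexample}. The only hidden vertex is $2$, and only $\{1,3\}$ hides it. That edge is therefore directed from $3$ to $1$, and all the others toward their larger label. Writing $d_{ij}$ for $d_{\{i,j\}}$, we find
\begin{align*}
\pf(A)&=A_{1,2}A_{3,4}-A_{1,3}A_{2,4}+A_{1,4}A_{2,3}\\
&=d_{12}(d_{34}+\ell_3\ell_4)+d_{24}(d_{13}+\ell_1\ell_3)+d_{23}(d_{14}+\ell_1\ell_4),
\end{align*}
which lists the six coverings with no monomer at $2$. If $\ell_2$ is allowed to be non-zero, all ten coverings appear. The only negative term is then $-d_{13}\ell_2\ell_4$, as predicted by (\ref{eqsigned}).

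\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\coordinate (o) at (0,-6);
\coordinate (a) at (4,4);
\coordinate (b) at (1,3);
\coordinate (c) at (0,0);
\coordinate (d) at (-4,4);
\foreach \p in {a,b,c,d} {\draw[dashed,gray] (o)--(\p);}
\draw (a)--(b)--(c)--(d)--(a) (b)--(d);
\draw[line width=1.8pt] (a)--(c);
\foreach \p in {o,a,b,c,d} {\fill (\p) circle (0.16);}
\node[below] at (o) {$o$};
\node[right] at (a) {$1$};
\node[below left] at (b) {$2$};
\node[below left] at (c) {$3$};
\node[left] at (d) {$4$};
\end{tikzpicture}
\caption{The lines of sight are dashed. The thick edge hides vertex $2$.}
\label{figexample}
\end{figure}

\section{Curved lines of sight}\label{appcurved}

F\'ary's theorem is only a convenience. We may instead take any embedding of $g^+$ with polygonal edges and let the lines of sight bend.

For a boundary vertex $v$, let $\gamma_v$ be the edge of $g^+$ from $o$ to $v$. For each interior vertex $v$ in turn, choose a polygonal arc $\gamma_v$ from $o$ to $v$ that avoids the other vertices of $g$ and meets the earlier arcs only at $o$. This is possible because the earlier arcs form a tree, which does not separate the plane. After a small perturbation, $\gamma_v$ meets the edges of $g$, away from $v$, in finitely many transversal crossings.

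Label the vertices in the cyclic order, in either sense, in which their arcs leave $o$. Say that $e$ hides $v\notin e$ if $\gamma_v$ crosses $e$ an odd number of times. As before, no boundary vertex is hidden.

To prove lemma~\ref{lemmahide} in this setting, let $C_e$ be the closed curve formed by $e=\{u,v\}$, $\gamma_u$ and $\gamma_v$. If $e$ and $f$ are disjoint, then $C_e$ and $C_f$ meet away from $o$ only where one of the two edges crosses an arc leading to the other. The number of these crossings has the parity of $h(e,f)+h(f,e)$. At $o$, the curves cross if $e$ and $f$ interlace, and otherwise they touch without crossing. Two closed curves in the plane cross an even number of times, so the lemma follows. The rest of section~\ref{secproof} is unchanged.

Each new arc may leave $o$ between any two consecutive earlier ones. Thus theorem~\ref{theomain} holds, with suitable directions, for {\it every} labeling in which the boundary vertices appear in their cyclic order around $o$. In particular, the boundary vertices may be labeled first, as they are in \cite{GJL16}.

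\end{document}
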